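\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{titlesec}
\usepackage{hyperref}
\titlelabel{\thetitle.\quad}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\hat{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}^\nu}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Local scaling laws for stationary martingale solutions to the
3D Navier-Stokes equations by scalar mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Papathanasiou's local $4/3$ and $4/5$ laws for
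stationary martingale solutions of the Navier-Stokes equations in a bounded
domain. By incompressibility alone, the longitudinal third order structure
function can be written in terms of the ordinary coarse-grained energy flux
for the scalar kernel $(1-|y|^2)_+$. Both laws therefore follow from the same
scalar energy balance, each by a few lines of calculus on the unit ball. The
proof uses no matrix-valued kernel, no tensorial von K\'arm\'an-Howarth-Monin
relation and no differential equation in the length scale. It also removes
two hypotheses of the original argument: the equicontinuity of the pressure
and the bound on the mean dissipation.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Statement of the main result}

Let $D\subset\R^3$ be a smooth bounded domain and let $\nu\in(0,1)$. We study
the randomly forced Navier-Stokes system
\begin{equation}\tag{NSE}\label{NSE}
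\begin{cases}
\partial_t u+\Div(u\otimes u)+\nabla p=\nu\Delta u+Z,\\
\Div u=0,\qquad u|_{\partial D}=0,\\
dZ=-LZ\,dt+dW
\end{cases}
\end{equation}
in the setting of Papathanasiou \cite{Pap}. Write $H$ for the $L^2$ closure of
the divergence-free test fields on $D$. The noise $W$ is a Wiener process in
$H$ with trace class covariance, the quadratic form of $L$ is comparable to
that of the Stokes operator, and the equation for $Z$ is assumed to have a
unique invariant measure. This measure is Gaussian and does not involve $\nu$.
For stationary solutions, $\E\|Z\|_{L^2}^2$ is therefore finite and independent
of $\nu$. We use nothing else about the force.

Put $T_hf(x)=f(x+h)$ and $\delta_hf=T_hf-f$. The $4/3$ and $4/5$ laws
\cite{K41,MY} predict that, in the inertial range, the means of
$|\delta_{\ell\n}u|^2\delta_{\ell\n}u\cdot\n$ and $(\delta_{\ell\n}u\cdot\n)^3$
are $-\frac43\varepsilon\ell$ and $-\frac45\varepsilon\ell$, where
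$\varepsilon$ is the rate of energy dissipation. To localize them, fix a cutoff
$\psi\in C_c^\infty(D)$.\footnote{The cutoff is introduced in \cite{Pap} as an
element of $C^\infty(D)$, but it is compactly supported there as well; see
Lemma 2.3 and the proof of Lemma 2.4 of that paper.} The symbol $\fint$ denotes
the average over $\n\in S^2$.

\begin{definition}
For $0<\ell<\dist(\supp\psi,\partial D)$, the local structure functions are
\[
S_0(\ell)=\E\int\psi\fint|\delta_{\ell\n}u|^2\,\delta_{\ell\n}u\cdot\n\,dS\,dx,
\qquad
S_{\parallel}(\ell)=\E\int\psi\fint(\delta_{\ell\n}u\cdot\n)^3\,dS\,dx.
\]
The local energy supply is
\[
\cE=\E\int\Big(\frac12|u|^2+p\Big)u\cdot\nabla\psi\,dx+\E\int\psi\,u\cdot Z\,dx.
\]
\end{definition}

Let $\{u^\nu\}$ be a family of stationary martingale solutions of \eqref{NSE},
as in Definition \ref{def:sol} below. We usually omit the index $\nu$. The
hypotheses are the following.

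\begin{assumption}\label{a1}
The velocities satisfy
\[
\sup_{\nu\in(0,1)}\E\|u^\nu\|_{L^3(D)}^3<\infty,\qquad
\lim_{|h|\to0}\,\sup_{\nu\in(0,1)}\E\|\delta_hu^\nu\|_{L^3(K)}^3=0
\quad\text{for each compact }K\subset D.
\]
\end{assumption}

\begin{assumption}\label{a2}
There are associated pressures with
$\sup_{\nu\in(0,1)}\E\|p^\nu\|_{L^{3/2}(D)}^{3/2}<\infty$.
\end{assumption}

\begin{assumption}\label{a3}
The local energy equality holds for the cutoff $\psi$:
\begin{equation}\tag{LEE}\label{LEE}
\nu\,\E\int\psi|\nabla u|^2dx=\cE+\frac\nu2\,\E\int|u|^2\Delta\psi\,dx.
\end{equation}
\end{assumption}

Each of these is implied by the assumption with the same number in \cite{Pap},
so the next two statements contain Theorems 1.1 and 1.2 of that paper.

\begin{thm}\label{Thm1}
Suppose that Assumptions \ref{a1} and \ref{a2} hold. Take $\ell_\nu=\nu^{1/4}$,
or any other positive scales such that $\ell_\nu\to0$ and
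$\nu\ell_\nu^{-2}\E\|u^\nu\|_{L^2}^2\to0$ as $\nu\to0$. Then
\begin{align}
\lim_{\ell_I\to0}\limsup_{\nu\to0}\sup_{\ell\in[\ell_\nu,\ell_I]}
\left|\frac{S_0(\ell)}{\ell}+\frac43\,\cE\right|&=0,\label{L431}\\
\lim_{\ell_I\to0}\limsup_{\nu\to0}\sup_{\ell\in[\ell_\nu,\ell_I]}
\left|\frac{S_\parallel(\ell)}{\ell}+\frac45\,\cE\right|&=0.\label{L451}
\end{align}
\end{thm}

\begin{thm}\label{Thm2}
If Assumption \ref{a3} holds as well, then with the same scales
\begin{align}
\lim_{\ell_I\to0}\limsup_{\nu\to0}\sup_{\ell\in[\ell_\nu,\ell_I]}
\left|\frac{S_0(\ell)}{\ell}+\frac43\,\nu\E\int\psi|\nabla u|^2dx\right|&=0,
\label{L432}\\
\lim_{\ell_I\to0}\limsup_{\nu\to0}\sup_{\ell\in[\ell_\nu,\ell_I]}
\left|\frac{S_\parallel(\ell)}{\ell}+\frac45\,\nu\E\int\psi|\nabla u|^2dx\right|&=0.
\label{L452}
\end{align}
\end{thm}

Section \ref{sec:prelim} reduces a scaling law to two identities on the unit
ball. Sections \ref{sec:43} and \ref{sec:45} check these identities for the
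$4/3$ law and the $4/5$ law. No result of \cite{Pap}, or of the other works
discussed next, is used in the proofs.

\subsection{Discussion and context of our work}

We recall the class of solutions, which is adapted from \cite{FG}.

\begin{definition}\label{def:sol}
A \emph{martingale solution} of \eqref{NSE} is a stochastic basis carrying $W$,
together with a progressively measurable pair $(u,Z)$. Almost surely, on each
interval $[0,T]$, both components are weakly continuous in $H$ and belong to
$L^\infty(0,T;H)\cap L^2(0,T;H_0^1)$, the last equation of \eqref{NSE} holds,
and the first holds against divergence-free test fields. The solution is
\emph{stationary} if time shifts preserve the law of $(u,Z)$. An
\emph{associated pressure} is a random function $p$ for which the first
equation holds almost surely in the sense of distributions.
\end{definition}

Subtracting the spatial mean of $p$ affects neither $\cE$ nor Assumption
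\ref{a2}. After this normalization, the equation determines $p$ from $(u,Z)$ in
a way that commutes with time shifts. We may thus regard $(u,p,Z)$ as
stationary and omit the time variable from expectations.

On the torus, the $4/3$ and $4/5$ laws for stationary martingale solutions were
proved by Bedrossian, Coti Zelati, Punshon-Smith and Weber \cite{BCPW}.
Papathanasiou \cite{Pap} localizes their method. He derives a tensorial von
K\'arm\'an-Howarth-Monin relation with a cutoff and extracts from it two
differential equations in $\ell$. These are integrated and estimated term by
term, and the $4/3$ law is then inserted into the formula for $S_\parallel$.

The deterministic theory is closer to our argument. Duchon and Robert \cite{DR}
computed the balance of $u\cdot\bar u$, where $\bar u$ is a mollification of
$u$, and obtained a local $4/3$ law conditional on the existence of a limit.
Eyink \cite{Ey} obtained the corresponding $4/5$ law by inserting the
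longitudinal and transverse projections into the mollifier. Novack \cite{No}
made both laws unconditional by letting the mollifier tend to the normalized
indicator of a ball, and he also treated the inviscid limit over a range of
scales. See \cite[Section 4]{Dr26} for a recent account on the torus. Novack's
proof is the most direct earlier one that we know. For the $4/5$ law it
regularizes two matrix kernels at the origin and at the sphere, constructs
potentials for their divergences to handle the pressure, and combines the
balances to cancel an unwanted cubic term. The profile $1-|y|^2$ already arises
in that cancellation, as the weight of the transverse projection.

In all these proofs of the $4/5$ law, the longitudinal projection is carried
through the equations of motion. We remove it before using the equations. After
the cube $(\delta_{\ell\n}u\cdot\n)^3$ is expanded and the two points are
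exchanged, only one term survives the spherical average, apart from a
contribution of the cutoff. That term is \emph{linear} in $u(x+\ell\n)$, and it
is evaluated by the identity
\begin{equation}\label{key}
\int_{S^2}(a\cdot\n)^2\,w\cdot\n\,dS
=\int_{|y|\le1}(1-|y|^2)\,(a\otimes a):\nabla w\,dy,
\qquad a\in\R^3,\quad\Div w=0,
\end{equation}
with $a=u(x)$ and $w(y)=u(x+\ell y)$. The right side is a multiple of
$(u\otimes u):\nabla\bar u$ for a \emph{scalar} mollifier. Scalar mollification
preserves incompressibility, so the pressure needs no separate treatment. The
$4/5$ law then takes the same effort as the $4/3$ law and does not rely on it.

The other ingredients are borrowed. The energy $\int\psi\,u\cdot\bar u$ comes
from \cite{DR}, and its use with the indicator of a ball from \cite{No}.
Writing a commutator through a product of increments is a device of Constantin,
E and Titi \cite{CET}. Averages over spheres and balls replace isotropy in
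\cite{NT,Hill}, and the link between spherical moments of increments and the
ball-averaged gradient is used in \cite{ZY}. Identity \eqref{key} is itself a
pointwise form of the classical constraint that incompressibility places on
triple correlations \cite{KH,MY}, which for homogeneous isotropic fields reads
$(\ell^4S_\parallel)'=3\ell^3S_0$. A related comparison of second order
structure functions appears in \cite{Dr22}. Our contribution is to use this
constraint to put the longitudinal flux in scalar form at the outset.

Two hypotheses of \cite{Pap} are not needed. The first is the uniform
smallness of the increments of $p$ in $L^{3/2}$: in our proof the increments
fall only on $u$ and $\psi$. The second is the bound on
$\nu\E\|\nabla u\|_{L^2}^2$: in three dimensions, averaging over a ball gains
two derivatives in $L^2$, so the Laplacian can be moved onto the test field.
We do not revisit the existence statements in \cite{Pap} for the Navier-Stokes
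and Euler equations, on which the two theorems do not depend.

\section{Preliminary results}\label{sec:prelim}

Assumptions \ref{a1} and \ref{a2} are in force from now on. Functions on $D$
are extended by zero, $B$ is the closed unit ball, and
$\|f\|_r=(\E\int|f|^rdx)^{1/r}$. Let
$\ell_0=\min\{1,\frac13\dist(\supp\psi,\partial D)\}$, and let $K\subset D$ be
the closed $\ell_0$-neighborhood of $\supp\psi$. For $0<\ell<\ell_0$ set
\[
m(\ell)=\ell+\sup_{\nu\in(0,1)}\sup_{|h|\le\ell}\|\one_K\,\delta_hu^\nu\|_3,
\qquad
e_\nu(\ell)=m(\ell)+\frac{\nu}{\ell^2}\|u^\nu\|_2^2.
\]
The function $m$ is increasing, and $m(0+)=0$ by Assumption \ref{a1}. The
choice of $\ell_\nu$ therefore gives
\begin{equation}\label{small}
\lim_{\ell_I\to0}\limsup_{\nu\to0}\sup_{\ell\in[\ell_\nu,\ell_I]}e_\nu(\ell)=0.
\end{equation}
All constants, including those in $O(\cdot)$, are independent of $\nu$ and
$\ell$.

By a \emph{kernel} we mean an even probability density $\rho$ supported in $B$
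such that $\nabla\rho$ is a finite measure and $|\xi|^2\hat\rho(\xi)$ is
bounded. Given a kernel, put
\[
\rho_\ell=\ell^{-3}\rho(\cdot/\ell),\qquad
\bar f=\rho_\ell*f,\qquad
Mf=\tfrac12\big(\psi\bar f+\overline{\psi f}\,\big).
\]
The operator $M$ is symmetric on $L^2(D)$, and $Mf$ is supported in $K$. The
measure $\nabla\rho_\ell$ has total variation $O(\ell^{-1})$, and
$(1+|\xi|^2)|\hat\rho(\ell\xi)|\le C\ell^{-2}$. By Young's inequality and
Plancherel's theorem,
\begin{equation}\label{smooth}
\|Mf\|_{W^{1,3}}\le C\ell^{-1}\|f\|_{L^3},\qquad
\|Mf\|_{H^2}\le C\ell^{-2}\|f\|_{L^2}.
\end{equation}
We will test \eqref{NSE} with $Mu$, so we first describe this field for small
$\ell$.

\begin{lemma}\label{lem:test}
For $i=1,2,3$,
\[
\|Mu-\psi u\|_3+\|\partial_iMu-\psi\,\partial_i\bar u-u\,\partial_i\psi\|_3
\le Cm(\ell).
\]
\end{lemma}

\begin{proof}
Since $\rho_\ell$ is even with integral one, and $\partial_i\rho_\ell$ has
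integral zero, expanding the increments shows that
\begin{align*}
Mu-\psi u
&=\int\big(\psi\,\delta_hu+\tfrac12\,\delta_h\psi\,T_hu\big)\rho_\ell(h)\,dh,\\
2\big(\partial_iMu-\psi\,\partial_i\bar u-u\,\partial_i\psi\big)
&=(\bar u-u)\,\partial_i\psi+u\,\partial_i(\bar\psi-\psi)
+\int\delta_{-h}\psi\;\delta_{-h}u\;\partial_i\rho_\ell(dh).
\end{align*}
For $|h|\le\ell$ we have
$|\delta_h\psi|+|\nabla(\bar\psi-\psi)|\le C\ell\,\one_K$. Minkowski's
inequality now bounds the norm of each term by $Cm(\ell)$. In the last term,
the factor $\ell$ from $\delta_{-h}\psi$ compensates for the total variation of
$\partial_i\rho_\ell$.
\end{proof}

The next lemma is our only use of the momentum equation. It evaluates the flux
\[
\Pi(\ell)=\E\int\psi\,(u\otimes u):\nabla\bar u\,dx,
\qquad\text{where }(a\otimes a):\nabla w=\sum_{i,j}a_ia_j\partial_iw_j.
\]

\begin{lemma}[Scalar energy balance]\label{lem:balance}
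For every kernel,
\[
\Pi(\ell)+\frac12\,\E\int|u|^2u\cdot\nabla\psi\,dx=-\cE+O(e_\nu(\ell)).
\]
\end{lemma}

\begin{proof}
Almost surely $u\in L^3(0,T;L^3)$, so $Mu\in L^3(0,T;W_0^{1,3}(D))$. By
\eqref{NSE}, $\partial_tu$ lies in the dual space
$L^{3/2}(0,T;W^{-1,3/2}(D))$. The symmetry of $M$ gives
$\frac12\frac{d}{dt}\langle v,Mv\rangle=\langle\partial_tv,Mv\rangle$ when $v$
is a mollification of $u$ in time, and these memberships allow us to pass to
the limit $v\to u$. Hence, in the sense of distributions on $(0,T)$,
\[
\frac12\frac{d}{dt}\int u\cdot Mu\,dx
=\int\Big((u\otimes u+pI):\nabla Mu+Z\cdot Mu+\nu\,u\cdot\Delta Mu\Big)dx.
\]
Both spatial integrals belong to $L^1(\Omega\times(0,T))$ by \eqref{smooth} and
H\"older's inequality, so we may take expectations. By stationarity,
\[
0=\E\int\Big((u\otimes u+pI):\nabla Mu+Z\cdot Mu+\nu\,u\cdot\Delta Mu\Big)dx.
\]
The viscous term is $O(\nu\ell^{-2}\|u\|_2^2)$ by \eqref{smooth}. The norms
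$\|u\otimes u+pI\|_{3/2}$ and $\|Z\|_{3/2}$ are bounded uniformly in $\nu$. By
Lemma \ref{lem:test}, we may thus replace $\partial_iMu$ by
$\psi\,\partial_i\bar u+u\,\partial_i\psi$ and $Mu$ by $\psi u$ in the other
terms, with an error $O(m(\ell))$. Since $\Div\bar u=0$ on $\supp\psi$, the
result is
\[
\Pi(\ell)+\E\int(|u|^2+p)\,u\cdot\nabla\psi\,dx+\E\int\psi\,u\cdot Z\,dx
=O(e_\nu(\ell)).\qedhere
\]
\end{proof}

It remains to recognize a structure function as a flux of this kind.

\begin{lemma}\label{lem:cubic}
Let $q_{\n}$ be a homogeneous cubic polynomial on $\R^3$ that depends
continuously on $\n\in S^2$, with $q_{-\n}=-q_{\n}$. Suppose that a kernel
$\rho$ and a constant $c$ satisfy
\begin{align}
\fint\nabla q_{\n}(a)\cdot w(\n)\,dS
&=\frac c2\int\rho\,(a\otimes a):\nabla w\,dy,\label{id1}\\
\fint q_{\n}(a)\,\n\,dS&=\frac c4\,|a|^2a\label{id2}
\end{align}
for all $a\in\R^3$ and all smooth divergence-free fields $w$ on $B$. Then
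$S(\ell)=\E\int\psi\fint q_{\n}(\delta_{\ell\n}u)\,dS\,dx$ obeys
\begin{equation}\label{main}
\left|\frac{S(\ell)}{\ell}+c\,\cE\right|\le Ce_\nu(\ell),
\qquad 0<\ell<\ell_0.
\end{equation}
\end{lemma}

\begin{proof}
Set $F_{\n}(a,b)=\nabla q_{\n}(a)\cdot b-q_{\n}(a)$. Expanding the cubic gives
\[
q_{\n}(b-a)
=q_{\n}(b)-\nabla q_{\n}(b)\cdot a+\nabla q_{\n}(a)\cdot b-q_{\n}(a)
=F_{\n}(a,b)+F_{-\n}(b,a).
\]
Take $a=u(x)$ and $b=u(x+\ell\n)$. In the integral of $\psi F_{-\n}(b,a)$,
exchange the two points by the measure-preserving substitution
$(x,\n)\mapsto(x+\ell\n,-\n)$. This yields
\begin{equation}\label{swap}
S(\ell)=\E\int\fint\big(2\psi+\delta_{\ell\n}\psi\big)\,
F_{\n}(u,T_{\ell\n}u)\,dS\,dx.
\end{equation}

Consider first the part with $2\psi$. We have $\fint q_{\n}(a)\,dS=0$ by
oddness, so \eqref{id1} with $a=u(x)$ and $w(y)=u(x+\ell y)$ gives
\[
\int2\psi\fint F_{\n}(u,T_{\ell\n}u)\,dS\,dx
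=c\,\ell\int\psi\,(u\otimes u):\nabla\bar u\,dx
\]
whenever $u$ is smooth and divergence-free near $K$. For fixed $\ell$, both
sides are continuous in $u\in L^3$. By mollification, the equality holds for
every divergence-free $u\in L^3(D)$. This part of \eqref{swap} is thus
$c\,\ell\,\Pi(\ell)$.

For the other part, homogeneity gives
$F_{\n}(a,b)=2q_{\n}(a)+\nabla q_{\n}(a)\cdot(b-a)$. By Taylor's formula for
$\psi$,
\[
\delta_{\ell\n}\psi\;F_{\n}(u,T_{\ell\n}u)
=2\ell\,(\n\cdot\nabla\psi)\,q_{\n}(u)
+O\big(\ell^2|u|^3+\ell\,|u|^2|\delta_{\ell\n}u|\big)\one_K.
\]
Applying \eqref{id2} to the first term and H\"older's inequality to the
remainder, we obtain
\[
\frac{S(\ell)}{\ell}
=c\left(\Pi(\ell)+\frac12\,\E\int|u|^2u\cdot\nabla\psi\,dx\right)+O(m(\ell)).
\]
Lemma \ref{lem:balance} now gives \eqref{main}.
\end{proof}

\section{Proof of the Local 4/3 Law}\label{sec:43}

\begin{proof}[Proof of \eqref{L431}]
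We apply Lemma \ref{lem:cubic} with
\[
q_{\n}(a)=|a|^2\,a\cdot\n,\qquad\rho_0=\frac{3}{4\pi}\one_B,\qquad c=\frac43.
\]
The density $\rho_0$ is a kernel, because it has bounded variation and
$\hat\rho_0(\xi)=3|\xi|^{-3}(\sin|\xi|-|\xi|\cos|\xi|)$ has modulus at most
$6|\xi|^{-2}$. If $\Div w=0$, the divergence theorem gives
\[
\fint\nabla q_{\n}(a)\cdot w\,dS
=\frac1{4\pi}\int_{S^2}\big(|a|^2w+2(a\cdot w)\,a\big)\cdot\n\,dS
=\frac23\int\rho_0\,(a\otimes a):\nabla w\,dy.
\]
This is \eqref{id1}, and \eqref{id2} follows from
$\fint(a\cdot\n)\,\n\,dS=a/3$. Now combine \eqref{main} with \eqref{small}.
\end{proof}

\begin{proof}[Proof of \eqref{L432}]
By \eqref{LEE} and Assumption \ref{a1},
\begin{equation}\label{diss}
\nu\,\E\int\psi|\nabla u|^2dx=\cE+O(\nu),
\end{equation}
so the claim follows from \eqref{L431}.
\end{proof}

\section{Proof of the Local 4/5 Law}\label{sec:45}

\begin{proof}[Proof of \eqref{L451}]
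This time we apply Lemma \ref{lem:cubic} with
\[
q_{\n}(a)=(a\cdot\n)^3,\qquad
\rho_\parallel(y)=\frac{15}{8\pi}(1-|y|^2)_+,\qquad c=\frac45.
\]
The function $\rho_\parallel$ is an even probability density, and
$\nabla\rho_\parallel=-5y\rho_0$ has bounded variation. Hence
$\Delta\rho_\parallel$ is a finite measure, $|\xi|^2\hat\rho_\parallel$ is
bounded, and $\rho_\parallel$ is a kernel.

If $\Div w=0$, then $\Div\big((a\cdot y)^2w\big)=2(a\cdot y)(a\cdot w)$. The
divergence theorem and an integration by parts give
\begin{align*}
\fint\nabla q_{\n}(a)\cdot w\,dS
&=\frac3{4\pi}\int_{S^2}(a\cdot\n)^2\,w\cdot\n\,dS
=2\int\rho_0\,(a\cdot y)(a\cdot w)\,dy\\
&=-\frac25\int(a\cdot\nabla\rho_\parallel)(a\cdot w)\,dy
=\frac25\int\rho_\parallel\,(a\otimes a):\nabla w\,dy.
\end{align*}
This is \eqref{id1}, or equivalently \eqref{key}. For \eqref{id2} we may take
$|a|=1$. The vector $\fint(a\cdot\n)^3\,\n\,dS$ is parallel to $a$ by
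rotational symmetry, and its component along $a$ is
$\frac12\int_{-1}^1s^4\,ds=\frac15$. Again \eqref{main} and \eqref{small}
complete the proof.
\end{proof}

\begin{proof}[Proof of \eqref{L452}]
Insert \eqref{diss} into \eqref{L451}.
\end{proof}

\end{document}
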